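\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\sf X}}
\newcommand{\hX}{\widehat{\sf X}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lipa}{{\rm lip}_a}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Kirszbraun's theorem near compact sets under a one-sided curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

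\begin{abstract}
\noindent
Let $\X$ be a complete space, of any dimension, with curvature bounded above or below in the sense of Alexandrov. We prove that every Lipschitz map from a compact subset of $\X$ to a Hilbert space, or to any Banach space with the metric approximation property, extends to a neighbourhood after an arbitrarily small perturbation, with an arbitrarily small loss in the global and in the asymptotic Lipschitz bounds. In particular a form of Kirszbraun's theorem holds on ${\sf CAT}(0)$ domains. For every tight measure on $\X$ the same argument provides a linear substitute for mollification. It follows that the vector valued Cheeger energy does not depend on the ambient space and that, for $p>1$, it is given by the minimal weak upper gradient. Without a curvature bound these conclusions fail, already in three-dimensional normed spaces.
\end{abstract}
\maketitle

\section{Introduction}

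Kirszbraun's theorem extends Lipschitz maps between Hilbert spaces with no increase of the constant. Lang and Schroeder \cite{LS} found the geometry behind it: the domain should have curvature $\geq0$ and the target curvature $\leq0$. If the domain has nonpositive curvature, or if the norm of the target is not Euclidean, the statement is in general false.

In this paper we show that near a compact set both obstructions disappear, and that local constants can be kept as well. For a map $g$ from a metric space $C$ to a normed space we write $\Lip(g,A)$ for its Lipschitz constant on $A\subset C$, and
\[
\lipa(g,x):=\lim_{r\downarrow0}\Lip\big(g,C\cap B_r(x)\big)
\]
for its \emph{asymptotic Lipschitz constant}, always computed in the domain of $g$. Our starting point is a theorem of Di Marino, Gigli and Pratelli \cite[Theorem 1.1]{DGP} (see \cite{DS} for the analogue for the slope):
\begin{equation}\label{eq:DGP}
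\parbox{0.85\textwidth}{\emph{if $C$ is a subset of a metric space $\X$ and $\ep>0$, every $L$-Lipschitz $g:C\to\R$ has an $(L+\ep)$-Lipschitz extension $f:\X\to\R$ with $\lipa(f,x)=\lipa(g,x)$ for all $x\in C$.}}
\end{equation}
They deduce that the Cheeger energy of a real function is unaffected by the points of $\X$ outside the support of the measure, having in mind measures on ${\sf CAT}(0)$ spaces. Their construction uses the order of $\R$ and is nonlinear in $g$. Applied to the components of a vector valued map, it loses a factor which grows with the dimension of the target.

We say that $(\X,\sfd)$ \emph{has a curvature bound} if, for some $\kappa\in\R$, it is a complete ${\sf CAT}(\kappa)$ space or a complete length space of curvature $\geq\kappa$. We assume neither separability, nor local compactness, nor finite dimension. Examples are all Hadamard spaces, all Alexandrov spaces and the quadratic Wasserstein space over $\R^n$. A Banach space has the \emph{metric approximation property} if its identity can be approximated, uniformly on compact sets, by finite rank operators of norm at most one. This holds for Hilbert spaces, for $L^q$ and $C(K)$ spaces, and in finite dimension.

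\begin{thm}\label{thm:main}
Let $\X$ have a curvature bound, let $C\subset\X$ be compact and let $Y$ be a Banach space with the metric approximation property. Let $g:C\to Y$ be $L$-Lipschitz and let $\rho:C\to[0,\infty)$ be a continuous function with $\lipa(g,\cdot)\leq\rho$. Then for every $\ep>0$ there are a Lipschitz map $f:\X\to Y$ and a neighbourhood $U$ of $C$ in $\X$ such that
\[
\Lip(f,U)\leq L+\ep,\qquad\text{and}\qquad\|f(x)-g(x)\|\leq\ep,\quad\lipa(f,x)\leq\rho(x)+\ep\quad\text{for all }x\in C.
\]
\end{thm}

Several remarks are in order.
\begin{itemize}
\item[a)] We can ask neither for $U=\X$ nor for $f=g$ on $C$, even if $\X$ is a tree and $Y$ is the Euclidean plane. Map the tips of a tripod isometrically to the vertices of an equilateral triangle. Every extension has Lipschitz constant at least $2/\sqrt3$, and a small perturbation changes this bound only slightly. For the second claim, attach to $[0,1]$ at each point $1/j$ the centre of a tripod with legs of length $8^{-j}$, and let $C$ consist of $0$ and of all the tips. Put $g(0):=0$ and let $g$ map each triple of tips isometrically to a triangle centred at $0$. Then $g$ is $1$-Lipschitz, while $\lipa(f,0)\geq2/\sqrt3$ for every extension $f$.

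\item[b)] The curvature bound cannot be dropped. Let $\X$ be a finite dimensional normed space, $Y$ a subspace, $C$ the unit ball of $Y$ and $g$ the identity. Fix a smooth probability density $\chi$ on $Y$ supported in $C$. Given a Lipschitz map $f:\X\to Y$, average against $\chi$ the differentials of its mollifications. In the limit we get a linear map $A:\X\to Y$ with
\[
\|A\|\leq\int_Y\lipa(f,\cdot)\,\chi,\qquad Av=-\int_Yf\,\partial_v\chi\quad\text{for }v\in Y.
\]
So the conclusion of Theorem \ref{thm:main} yields a projection of norm one onto $Y$. If $\dim\X\geq3$, by Kakutani's theorem \cite{Kak} this is possible for every $Y$ only when $\X$ is Euclidean. The same computation shows that, for general domains and $Y=\ell_2^k$, one must lose the projection constant of $\ell_2^k$, which is of order $\sqrt k$.

\item[c)] Our main motivation comes from Sobolev calculus. On every complete separable metric measure space, a real Sobolev function $u$ is a limit of Lipschitz functions whose asymptotic Lipschitz constants converge to the minimal weak upper gradient $|Du|$ (\cite{AGS}, and \cite{EB} for all $p\geq1$). Unlike convolution, the known approximation procedures are nonlinear. We prove in Theorem \ref{thm:linear} that under a curvature bound, and for any tight measure, the approximation can be made \emph{linear} on every finite dimensional space of Sobolev functions. Theorem \ref{thm:vector} deduces the density theorem for vector valued maps, together with the vector valued form of the invariance theorem of \cite{DGP}.

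The closest earlier result that we know is due to Garc\'ia-Bravo, Ikonen and Zhu \cite{GIZ}. Assuming that real Lipschitz functions are dense in norm, they approximate Sobolev maps with values in a space with the metric approximation property by Lipschitz maps, with convergence of the minimal weak upper gradients. This gives no sharp control on $\lipa$, and the example in b) shows that under their assumption there is none. Spaces with a curvature bound are also known to be infinitesimally Hilbertian for every measure \cite{DGPS,NPS}. We do not use this fact, although barycentres are central here as they are in \cite{DGPS}.

\item[d)] The proof goes by duality, as do other proofs of density in energy (see e.g.\ \cite{LP}), and is not constructive. If the theorem fails, the failure is witnessed by a sequence of finite weighted graphs in $\X$. We replace the inclusion of each graph by a nearby harmonic map, a device related to Ball's Markov cotype \cite{Ball,MN}. This does not increase the energy, and the curvature bound forces distance functions to have Laplacians of bounded mass along the new maps. By the truncation argument of Boccardo and Murat \cite{BM}, the gradients of such functions cannot oscillate. We obtain in this way a closable \emph{linear} operator, dominated by $\lipa$, which represents the obstruction. The scalar theory then rules the obstruction out.

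\item[e)] The method needs a linear target. We do not know whether $Y$ can be replaced by an arbitrary ${\sf CAT}(0)$ space.
\end{itemize}

\section{Proof of the main theorem}

For a pair $e=(x,y)$ of distinct points we put $|e|:=\sfd(x,y)$ and $\nabla u(e):=(u(y)-u(x))/|e|$. We endow $\X^2$ with the maximum distance and write $\sfd_p:=\sfd(p,\cdot)$. For a Lipschitz function $\phi$ on $\X$ we define
\[
\Lambda\phi(x,y):=|\nabla\phi(x,y)|\quad\text{if }x\neq y,\qquad\qquad\Lambda\phi(x,x):=\lipa(\phi,x).
\]
Let $\Lambda_r\phi(z)$ be the supremum of $|\nabla\phi(e)|$ over the pairs $e$ at distance less than $r$ from $z\in\X^2$, with $\sup\emptyset=0$. Then $\Lambda_r\phi\downarrow\Lambda\phi$ as $r\downarrow0$, and $\Lambda\phi$ is upper semicontinuous on $\X^2$. We denote by $\Lip_b$ the bounded Lipschitz maps.

Curvature enters only through the next two lemmas. In both, $\hX$ is a complete geodesic space and we are in one of these two cases:
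\begin{itemize}
\item[(A)] $\hX$ is ${\sf CAT}(0)$ and $\omega(t):=t^2$;
\item[(B)] $\hX$ has curvature $\geq-1$ and $\omega(t):=2\cosh t-2$.
\end{itemize}
Note that $\omega(t)\geq t^2$, and that $\omega(t)/t^2$ is smooth and equal to $1$ at $t=0$. The first lemma is essentially known; see \cite{St03} for (A), and \cite{Ohta} for inequalities of the type in (B).

\begin{lem}\label{lem:jensen}
Let $y_1,\dots,y_N\in\hX$ and $c_1,\dots,c_N>0$, and let $x$ minimize $\sum_ic_i\,\omega(\sfd(\cdot,y_i))$. Then for every $p\in\hX$
\begin{align*}
\sum_ic_i\big(\sfd_p(y_i)-\sfd_p(x)\big)&\geq0&&\text{in case {\rm(A)}},\\
\sum_ic_i\big(\cosh\sfd_p(y_i)-\cosh\sfd_p(x)\big)&\leq\frac{\cosh\sfd_p(x)}2\sum_ic_i\,\omega(\sfd(x,y_i))&&\text{in case {\rm(B)}}.
\end{align*}
\end{lem}

\begin{proof}
Case (A) is Jensen's inequality \cite[Theorem 6.2]{St03} for the convex function $\sfd_p$. In case (B), for each $q\in\hX$ choose a geodesic from $x$ to $q$. Let $v_q$ be the element of the tangent cone at $x$ with that direction and with length $\sinh\sfd(x,q)$, and put $\langle v,v'\rangle:=|v||v'|\cos\angle(v,v')$. Toponogov's hinge comparison reads
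\begin{equation}\label{eq:hinge}
\cosh\sfd(q,y_i)\leq\cosh\sfd(q,x)\cosh\sfd(x,y_i)-\langle v_q,v_{y_i}\rangle.
\end{equation}
Apply it to points tending to $x$ along the geodesic towards $y_j$. The minimality of $x$ gives $\sum_ic_i\langle v_{y_j},v_{y_i}\rangle\leq0$ for every $j$. The Lang--Schroeder--Sturm inequality \cite{LS,St99} states that $\sum_{a,b}t_at_b\langle v_a,v_b\rangle\geq0$ for finitely many tangent vectors $v_a$ and numbers $t_a\geq0$. Hence for $t>0$
\[
0\leq\sum_{i,j}c_ic_j\langle v_{y_j},v_{y_i}\rangle+2t\sum_ic_i\langle v_p,v_{y_i}\rangle+t^2|v_p|^2\leq2t\sum_ic_i\langle v_p,v_{y_i}\rangle+t^2|v_p|^2,
\]
and so $\sum_ic_i\langle v_p,v_{y_i}\rangle\geq0$. We conclude by summing \eqref{eq:hinge} for $q=p$ with the weights $c_i$.
\end{proof}

Let $\cA$ be the smallest vector lattice of functions on $\hX$ which contains the constants and the functions $(\sfd_p\vee s)\wedge t$, for $p\in\hX$ and $0<s<t$. Its elements are bounded and Lipschitz.

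\begin{lem}\label{lem:harm}
Let $V\subset\hX$ be finite, let $\beta>0$ be a weight on $V$ and let $c\geq0$ be a weight on the pairs of distinct points of $V$. Suppose that $h:V\to\hX$ minimizes
\begin{equation}\label{eq:J}
J(h):=\sum_{e=(x,y)}c(e)\,\frac{\omega\big(\sfd(h(x),h(y))\big)}{|e|^2}+\sum_{v\in V}\beta(v)\,\omega\big(\sfd(h(v),v)\big).
\end{equation}
Then for every $b\in\cA$ there is a constant $K_b$, depending only on $b$, such that
\[
\sum_ec(e)\,\nabla(b\circ h)(e)\,\nabla z(e)\leq K_b\big(J(h)+\beta(V)\big)\max|z|\qquad\text{for all }z:V\to\R.
\]
\end{lem}

\begin{proof}
Put $\mathcal Lu(v):=\sum_{e\ni v}c(e)|e|^{-2}(u(v)-u(v_e))$, where $v_e$ is the other end of $e$. Then $\sum_ec\,\nabla u\,\nabla z=\sum_vz\,\mathcal Lu$, so we have to estimate the seminorm $[u]:=\sum_v|\mathcal Lu(v)|$. Since $\sum_v\mathcal Lu=0$, we have
\[
[u]=2\sum_v(\mathcal Lu)^+=2\sum_v(\mathcal Lu)^-.
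\]
The pointwise inequality $\mathcal L(u^+)\leq1_{\{u>0\}}\mathcal Lu$ thus gives $[u^+]\leq[u]$. Therefore the functions $b$ which satisfy the conclusion form a vector lattice containing the constants, and it is enough to consider $b=(\sfd_p\vee s)\wedge t$.

For each $v$, the point $h(v)$ minimizes the sum $J_v$ of the terms of $J$ in which it appears, so Lemma \ref{lem:jensen} applies to it. In case (A) it gives, for $u:=\sfd_p\circ h$,
\[
\mathcal Lu(v)\leq\beta(v)\big(\sfd_p(v)-\sfd_p(h(v))\big)\leq\beta(v)\,\sfd(h(v),v).
\]
Hence $[u]\leq J(h)+\beta(V)$, and the bound for $b\circ h=(u\vee s)\wedge t$ follows.

In case (B) put $M:=\cosh t$ and $u:=(\cosh\sfd_p\circ h)\wedge M$. If $u(v)=M$, then $\mathcal Lu(v)\geq0$. If $u(v)<M$, Lemma \ref{lem:jensen} gives
\[
-\mathcal Lu(v)\leq\sum_{e\ni v}\frac{c(e)}{|e|^2}\big(\cosh\sfd_p(h(v_e))-u(v)\big)\leq\frac M2J_v+M\beta(v).
\]
As $\sum_vJ_v\leq2J(h)$, we get $[u]\leq2M(J(h)+\beta(V))$. Finally $b\circ h=\chi(u)$ with $\chi(r):={\rm arccosh}(r\vee\cosh s)$. On $[1,M]$ the second derivative $\chi''$ is a finite measure and $\chi(u)=s+\int(u-r)^+\d\chi''(r)$. Thus $[b\circ h]\leq|\chi''|([1,M])\,[u]$.
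\end{proof}

The next proposition is the core of the paper. It says that a dual inequality, valid for Lipschitz maps whose components satisfy given linear relations, passes to a map $g$ as soon as each component of $g$ can be approximated \emph{separately}.

\begin{prop}\label{prop:key}
Let $\X$ have a curvature bound and let $F\subset\R^k$ be a linear subspace. Let $\mu$ be an $\R^k$-valued finite Radon measure on $\X$, and let $w_1,\dots,w_k$ be finite nonnegative Radon measures on $\X^2$, concentrated on $\{\sfd\leq R\}$ for some $R$. Assume that
\begin{equation}\label{eq:hyp}
\int f\cdot\d\mu\leq\sum_i\int\Lambda f_i\d w_i\qquad\text{for all }f\in\Lip_b(\X;F).
\end{equation}
Put $w:=\sum_iw_i$, and let $\nu$ be the sum of $|\mu|$ and of the two marginals of $w$. Let $g:\X\to F$ be bounded and Borel, and let $\rho_i:\X^2\to[0,\infty)$ be Borel functions with $\bar\rho:=1+\sum_i\rho_i\in L^1(w)$. Assume that for each $i$ there is a uniformly bounded sequence $(\phi_i^j)_j\subset\Lip_b(\X;\R)$ such that
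\begin{equation}\label{eq:scalar}
\phi_i^j\to g_i\quad\text{in $\nu$-measure},\qquad\qquad\int\big((\Lambda\phi_i^j-\rho_i)^+\big)^2\,\frac{\d w}{\bar\rho}\to0.
\end{equation}
Then
\[
\int g\cdot\d\mu\leq\sum_i\int\rho_i\d w_i.
\]
\end{prop}

\begin{proof}
We start with two reductions. After scaling, $\X$ is ${\sf CAT}(0)$, or ${\sf CAT}(1)$, or has curvature $\geq-1$. If it is ${\sf CAT}(1)$ we replace $\sfd$ by $2\sin((\sfd\wedge\pi)/2)$, so that $\X$ becomes a subset of its Euclidean cone, which is ${\sf CAT}(0)$ \cite[Theorem II.3.14]{BH}. These changes of distance preserve $\Lip_b$. They multiply every $\Lambda\phi$ by the same positive function $q$, which is bounded above and away from zero on $\{\sfd\leq R\}$. They are therefore compensated by replacing $w_i$ with $w_i/q$ and $\rho_i$ with $q\rho_i$.

Let $\hX$ be an ultrapower of $\X$, or of its cone in the ${\sf CAT}(1)$ case. It is a complete geodesic space which contains $\X$ and satisfies (A) or (B); see \cite{AKP}. When $V\subset\X$, the functional \eqref{eq:J} has a minimizer with values in $\hX$. Indeed, passing to the ultrapower does not change its infimum, which is attained at the ultralimit of a minimizing sequence.

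Next, fix $\delta\in(0,1)$ and replace $\rho_i$ by $\rho_i+\delta\bar\rho$, leaving the function $\bar\rho$ unchanged. This preserves \eqref{eq:scalar}, and at the end we can let $\delta\downarrow0$. So we assume $\delta\bar\rho\leq\rho_i\leq2\bar\rho$, and we put
\[
a_i:=\frac{\rho_i}{\bar\rho^2}\,w_i,\qquad a:=\sum_ia_i.
\]
The measures $a_i$ and $w_i$ have the same null sets, and
\begin{equation}\label{eq:a}
a\leq\frac{2w}{\bar\rho}\leq2w,\qquad\bar\rho\in L^2(a),\qquad\frac{\d w_i}{\d a_i}\leq\frac{\bar\rho}\delta\in L^2(a_i).
\end{equation}

\vspace{10pt}

\noindent\textbf{Step 1.} We represent \eqref{eq:hyp} on a sequence of finite graphs.

Fix $n\geq1$. Choose a finite family of disjoint Borel sets $A\subset\{\sfd\leq R\}$, each of diameter less than $1/n$, which cover $\X^2$ up to a set of $w$-measure at most $1/n$. Let $A'$ be the set of pairs of distinct points at distance less than $1/n$ from $A$. Choose in the same way finitely many small sets for $|\mu|$, and let $\mu_n$ be obtained by moving the $\mu$-mass of each of them to one of its points. Put $N(f):=\sup|f|+\sup_{|e|\leq1}|\nabla f(e)|$, so that $\Lip(f,\X)\leq2N(f)$. By \eqref{eq:hyp} there is $K>0$, independent of $n$, with
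\begin{equation}\label{eq:discr}
\int f\cdot\d\mu_n\leq\sum_{i,A}w_i(A)\sup_{A'}|\nabla f_i|+\frac Kn\,N(f)\qquad\text{for all }f\in\Lip_b(\X;F).
\end{equation}
We claim that there are finitely supported coefficients $\theta_{i,A}(e)\in\R$ and $\xi_e,\zeta_v\in F$, with
\[
\sum_{e\in A'}|\theta_{i,A}(e)|\leq1,\qquad\sum_{|e|\leq1}|\xi_e|\leq\frac{2K}n,\qquad\sum_v|\zeta_v|\leq\frac{2K}n,
\]
such that for every map $f:\X\to F$
\begin{equation}\label{eq:flow}
\int f\cdot\d\mu_n=\sum_{i,A}w_i(A)\sum_{e\in A'}\theta_{i,A}(e)\nabla f_i(e)+\sum_{|e|\leq1}\xi_e\cdot\nabla f(e)+\sum_v\zeta_v\cdot f(v).
\end{equation}
The possible right hand sides form a convex absorbing subset of the space of finitely supported $F$-valued measures. The algebraic dual of this space consists of all maps $f:\X\to F$. If the claim were false, the Hahn--Banach theorem would give $f\neq0$ for which $\int f\cdot\d\mu_n$ is at least the supremum of the right hand sides. This supremum equals $\sum_{i,A}w_i(A)\sup_{A'}|\nabla f_i|+\frac{2K}nN(f)$. Thus $0<N(f)<\infty$, and \eqref{eq:discr} would be violated.

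We may take $\theta_{i,A}=0$ when $w_i(A)=0$, and we set all coefficients to zero where they are undefined. Define weights on edges and vertices by
\[
\alpha_n(e):=\sum_{i,A}a_i(A)|\theta_{i,A}(e)|+|\xi_e|,\qquad m_n(v):=\sum_{e\ni v}\alpha_n(e)+|\mu_n(\{v\})|+|\zeta_v|.
\]
All points appearing in \eqref{eq:flow} belong to the finite set $V_n:=\{m_n>0\}$. For functions on $V_n$ we put
\[
\cE_n(u,z):=\sum_e\alpha_n(e)\nabla u(e)\nabla z(e),\qquad\|u\|_n^2:=\int u^2\d m_n+\cE_n(u,u).
\]
For a function $u$ on vertices and a function $t\geq0$ on edges, let $G_i^nu$ and $M_i^nt$ be the functions on $\X^2$ given on each set $A$ by
\[
G_i^nu:=\sum_e\theta_{i,A}(e)\nabla u(e),\qquad M_i^nt:=\sum_e|\theta_{i,A}(e)|\,t(e),
\]
and equal to zero elsewhere. Clearly $|G_i^nu|\leq M_i^n|\nabla u|$. By Jensen's inequality, for $\psi\in\Lip_b(\X^2)$ nonnegative and $l=1,2$,
\begin{equation}\label{eq:M}
\sum_i\int\psi\,(M_i^nt)^l\d a_i\leq\sum_e\alpha_n(e)\Big(\psi(e)+\frac2n\Lip(\psi,\X^2)\Big)t(e)^l.
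\end{equation}
By \eqref{eq:flow} and the Cauchy--Schwarz inequality, every $u:V_n\to F$ satisfies
\begin{equation}\label{eq:flow2}
\Big|\int u\cdot\d\mu_n-\sum_i\int G_i^nu_i\d w_i\Big|^2\leq\frac{4K}n\sum_i\|u_i\|_n^2.
\end{equation}
Each $e\in A'$ is at distance less than $2/n$ from every point of $A$. Hence, for $\psi$ as above and $\phi\in\Lip_b(\X)$, dominated convergence and \eqref{eq:a} give
\begin{equation}\label{eq:lim}
\varlimsup_n\sum_e\alpha_n\psi\leq\int\psi\d a,\qquad\varlimsup_n\int\phi^2\d m_n\leq2\int\phi^2\d\nu,\qquad\varlimsup_n\cE_n(\phi,\phi)\leq\int(\Lambda\phi)^2\d a.
\end{equation}
In particular the total masses of $\alpha_n$ and $m_n$ are bounded. So are the lengths of the edges of positive weight.

\vspace{10pt}

\noindent\textbf{Step 2.} We construct closable limit gradients $D_i$.

Fix a free ultrafilter $\cU$ on $\mathbb N$, and let $\cH$ be the ultraproduct of the Hilbert spaces $(\R^{V_n},\|\cdot\|_n)$. Its elements are represented by bounded sequences $u=(u_n)$, and it is a Hilbert space with the norm $\|u\|=\lim_\cU\|u_n\|_n$. We shall also use the seminorm $|u|_0:=\lim_\cU\|u_n\|_{L^2(m_n)}$. By restriction to the sets $V_n$, each $\phi\in\Lip_b(\X)$ defines an element of $\cH$. Let $G_iu\in L^2(a_i)$ be the weak limit of $G_i^nu_n$ along $\cU$. By \eqref{eq:M}, $G_i:\cH\to L^2(a_i)$ is a bounded linear operator.

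Let $\Delta_n\geq0$ be the operator defined by $\int z\,\Delta_nu\d m_n=\cE_n(u,z)$, and for $\tau\in(0,1]$ put $R_\tau:=(1+\tau\Delta_n)^{-1}$. It is a symmetric Markov operator, hence a contraction of $L^1(m_n)$. For the scalar product of $\|\cdot\|_n$ it is self-adjoint, lies between $0$ and $1$, and increases as $\tau\downarrow0$. The induced operators on $\cH$ therefore converge strongly, as $\tau\downarrow0$, to a self-adjoint contraction $P$. The spectral theorem also gives
\begin{equation}\label{eq:res}
\|u-R_\tau u\|_{L^2(m_n)}\leq\tau^{1/2}\|u\|_n,\qquad\|R_\tau u\|_n\leq\tau^{-1/2}\|u\|_{L^2(m_n)}.
\end{equation}
We define $D_i:=G_iP$ and claim that
\begin{gather}
\text{if $(u^j)$ is bounded in $\cH$ and $|u^j|_0\to0$, then $D_iu^j\rightharpoonup0$ in $L^2(a_i)$},\label{eq:closable}\\
\int f\cdot\d\mu=\sum_i\int D_if_i\d w_i\qquad\text{for all }f\in\Lip_b(\X;F).\label{eq:repr}
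\end{gather}
For $z\in\cH$ we have $\langle Pu^j,z\rangle=\langle R_\tau u^j,z\rangle+\langle u^j,Pz-R_\tau z\rangle$. The last term is small for small $\tau$, uniformly in $j$, and for fixed $\tau$ the other one tends to $0$ by \eqref{eq:res}. So $Pu^j\rightharpoonup0$, which proves \eqref{eq:closable}.

For \eqref{eq:repr}, apply \eqref{eq:flow2} to $R_\tau f$, which takes values in $F$ because $R_\tau$ is linear. Pass to the limit along $\cU$ and then let $\tau\downarrow0$. The first integral tends to $\int f\cdot\d\mu$ by \eqref{eq:res}, since $|\mu_n|\leq m_n$. The others tend to $\int D_if_i\d w_i$, since $\d w_i/\!\d a_i\in L^2(a_i)$.

\vspace{10pt}

\noindent\textbf{Step 3.} Call $u=(u_n)\in\cH$ \emph{regular} if $\sup_n\int|\Delta_nu_n|\d m_n<\infty$. We claim that
\begin{gather}
D_iu=G_iu\qquad\text{if $u$ is regular},\label{eq:regular}\\
|D_i\phi|\leq\Lambda\phi\quad\text{$a_i$-a.e.\ off the diagonal, for all }\phi\in\Lip_b(\X).\label{eq:off}
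\end{gather}
Suppose that $\|u_n\|_n\leq M$ and $\int|\Delta_nu_n|\d m_n\leq M$, and put $z:=u_n-R_\tau u_n$. Then $\|z\|_n\leq M$. Also $\int|\Delta_nz|\d m_n\leq2M$, because $R_\tau$ commutes with $\Delta_n$. For $t>0$ let $z_t:=(-t)\vee z\wedge t$, and call an edge good if $|z|\leq t$ at both of its ends. Since $\nabla z\,\nabla z_t\geq0$ on every edge,
\[
\sum_{e\text{ good}}\alpha_n|\nabla z|^2\leq\cE_n(z,z_t)=\int z_t\,\Delta_nz\d m_n\leq2Mt.
\]
By \eqref{eq:res}, the remaining edges have total weight at most $m_n(\{|z|>t\})\leq\tau M^2/t^2$. We apply the Cauchy--Schwarz inequality to each of the two groups and find
\[
\sum_e\alpha_n|\nabla z|\leq\Big(2Mt\sum_e\alpha_n\Big)^{1/2}+\frac{M^2\sqrt\tau}t.
\]
With $t=\tau^{1/4}$ this tends to $0$ with $\tau$, uniformly in $n$. By \eqref{eq:M} we get $G_i(u-R_\tau u)\to0$ in $L^1(a_i)$, and \eqref{eq:regular} follows.

Now let $t>0$. For large $n$, only edges longer than $t$ contribute to $G_i^n$ on $\{\sfd>2t\}$. Hence the norm of $G_iz$ in $L^2(\{\sfd>2t\},a_i)$ is at most $2|z|_0/t$, for every $z\in\cH$. Taking $z=\phi-R_\tau\phi$ we see that $D_i\phi=G_i\phi$ off the diagonal. This gives \eqref{eq:off}, because $|G_i^n\phi|\leq\Lambda_{2/n}\phi$.

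\vspace{10pt}

\noindent\textbf{Step 4.} We straighten the graphs.

Fix $\psi\in\Lip_b(\X^2)$ with $\inf\psi>0$. For $\lambda\geq1$, let $h_n^\lambda:V_n\to\hX$ minimize \eqref{eq:J} with $c:=\psi\alpha_n$ and $\beta:=\lambda m_n$. Put $\Omega:=\omega(\sfd)/\sfd^2$, with the value $1$ on the diagonal, and write $|\nabla h|(e):=\sfd(h(x),h(y))/|e|$ for $e=(x,y)$. Comparison with the inclusion $V_n\subset\hX$ gives
\begin{equation}\label{eq:energy}
\sum_e\psi\alpha_n|\nabla h_n^\lambda|^2+\lambda\int\sfd^2(h_n^\lambda(v),v)\d m_n(v)\leq J(h_n^\lambda)\leq\sum_e\alpha_n\psi\,\Omega.
\end{equation}
The right hand side is bounded by a constant $J_0$ independent of $n$ and $\lambda$. By \eqref{eq:lim}, its upper limit is at most $\int\psi\,\Omega\d a$.

For $b\in\cA$, it follows from \eqref{eq:energy} that the elements $b\circ h^\lambda:=(b\circ h_n^\lambda)_n$ are bounded in $\cH$, and that $|b\circ h^\lambda-b|_0\to0$ as $\lambda\to\infty$. We claim that each of them is regular. Given $z:V_n\to[-1,1]$, put $z'(x):=z(x)/\psi(x,x)$. For $e=(x,y)$ we have
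\[
\nabla z(e)-\psi(e)\nabla z'(e)=\frac{(\psi(y,y)-\psi(e))\,z'(y)-(\psi(x,x)-\psi(e))\,z'(x)}{|e|},
\]
which is bounded in absolute value by $K':=2\Lip(\psi,\X^2)/\inf\psi$. By Lemma \ref{lem:harm},
\[
\cE_n(b\circ h_n^\lambda,z)\leq K_b\,\frac{J_0+\lambda m_n(V_n)}{\inf\psi}+K'\sum_e\alpha_n|\nabla(b\circ h_n^\lambda)|.
\]
For fixed $\lambda$ this is bounded independently of $n$ and $z$, which proves the claim. From \eqref{eq:regular} and \eqref{eq:closable} we conclude that
\begin{equation}\label{eq:Db}
G_i(b\circ h^\lambda)=D_i(b\circ h^\lambda)\rightharpoonup D_ib\qquad\text{as $\lambda\to\infty$, for every }b\in\cA.
\end{equation}

\vspace{10pt}

\noindent\textbf{Step 5.} We claim that there are nonnegative functions $\sigma_i\in L^2(a_i)$, depending on $\psi$, such that
\begin{gather}
\sum_i\int\psi\,\sigma_i^2\d a_i\leq\int\psi\,\Omega\d a,\label{eq:sigma}\\
|D_i\phi|\leq\sigma_i\,\Lambda\phi\quad\text{$a_i$-a.e.\ on the diagonal, for all }\phi\in\Lip_b(\X).\label{eq:diag}
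\end{gather}
Let $\sigma_i^\lambda$ be the weak limit of $M_i^n|\nabla h_n^\lambda|$ in $L^2(a_i)$ along $\cU$. By \eqref{eq:M} and \eqref{eq:energy} these functions satisfy \eqref{eq:sigma}. So do their weak limits $\sigma_i$ along a suitable sequence $\lambda\to\infty$.

Fix $p\in\X$ and $s>0$, and put $Q:=B_s(p)\times B_s(p)\subset\X^2$. Let first $b\in\cA$ be $L'$-Lipschitz on the ball $B_{3s}(p)$ of $\hX$. For large $n$, the edges which contribute to $G_i^n$ on $Q$ have both ends in $B_{2s}(p)$. On such an edge $|\nabla(b\circ h_n^\lambda)|\leq L'|\nabla h_n^\lambda|$, unless $h_n^\lambda$ moves one of its ends by at least $s$. By \eqref{eq:energy} these exceptional edges have total weight at most $J_0/(\lambda s^2)$. Their contribution to $\sum_e\alpha_n|\nabla(b\circ h_n^\lambda)|$ is thus $O(\lambda^{-1/2})$, uniformly in $n$. By \eqref{eq:M}, for every Borel set $B\subset Q$,
\[
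\Big|\int_BG_i(b\circ h^\lambda)\d a_i\Big|\leq L'\int_B\sigma_i^\lambda\d a_i+O(\lambda^{-1/2}).
\]
Together with \eqref{eq:Db}, this shows that
\begin{equation}\label{eq:locb}
|D_ib|\leq L'\sigma_i\qquad\text{$a_i$-a.e.\ on }Q.
\end{equation}

We pass to a general $\phi\in\Lip_b(\X)$. Let $S\subset\X$ be a closed separable set on which $\nu$ is concentrated, and let $(p_l)$ be dense in $S$. Put $L_0:=\Lip(\phi,\X)$ and choose $t>1$ with $L_0t\geq\sup\phi-\inf\phi$. The functions
\[
b_j:=\min_{l\leq j}\Big\{\phi(p_l)+L_0\big((\sfd_{p_l}\vee\tfrac1j)\wedge t\big)\Big\}\in\cA
\]
are $L_0$-Lipschitz on $\hX$, are uniformly bounded, and converge to $\phi$ pointwise on $S$. Next put $L':=\Lip(\phi,B_{4s}(p))$, and let $\phi'$ be a bounded $L'$-Lipschitz function on $\X$ which agrees with $\phi$ on $B_{4s}(p)$. Let $b_j'\in\cA$ be built from $\phi'$ in the same way. Finally, let $\chi\in\cA$ be a multiple of $(\sfd_p\vee3s)\wedge4s-3s$, so large that $\chi\geq|\phi-\phi'|$ on $\X$. The functions
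\[
\tilde b_j:=(b_j'-\chi)\vee\big(b_j\wedge(b_j'+\chi)\big)\in\cA
\]
are uniformly bounded, are uniformly Lipschitz, and converge to $\phi$ pointwise on $S$. By \eqref{eq:lim} and \eqref{eq:closable} we have $D_i\tilde b_j\rightharpoonup D_i\phi$. Moreover $\tilde b_j=b_j'$ on the ball $B_{3s}(p)$ of $\hX$, so \eqref{eq:locb} applies to $\tilde b_j$. We deduce that
\[
|D_i\phi|\leq\Lip(\phi,B_{4s}(p))\,\sigma_i\qquad\text{$a_i$-a.e.\ on }B_s(p)\times B_s(p).
\]
Letting $p$ range over the points $p_l$ and $s$ over the positive rationals, we obtain \eqref{eq:diag}.

\vspace{10pt}

\noindent\textbf{Step 6.} We conclude.

By \eqref{eq:scalar} and \eqref{eq:a} we have $(\Lambda\phi_i^j-\rho_i)^+\to0$ in $L^2(a)$ and $\rho_i\in L^2(a)$. By \eqref{eq:lim}, the sequences $(\phi_i^j)_j$ are then bounded in $\cH$. Up to a subsequence, $D_i\phi_i^j\rightharpoonup\eta_i$ in $L^2(a_i)$.

Let $f^j$ be the orthogonal projection onto $F$ of $(\phi_1^j,\dots,\phi_k^j)$. Since $g$ takes values in $F$, both $f_i^j$ and $\phi_i^j$ converge to $g_i$ in $L^2(\nu)$. Thus \eqref{eq:lim} and \eqref{eq:closable} give $D_if_i^j\rightharpoonup\eta_i$ as well, and from \eqref{eq:repr} we get
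\begin{equation}\label{eq:final}
\int g\cdot\d\mu=\sum_i\int\eta_i\d w_i.
\end{equation}
Off the diagonal, \eqref{eq:off} yields $|\eta_i|\leq\rho_i$. Put $s_i:=|\eta_i|/\rho_i$ on the diagonal and $s_i:=0$ elsewhere. By \eqref{eq:diag} we have $s_i\leq\sigma_i$, so that
\[
\sum_i\int\psi\,s_i^2\d a_i\leq\int\psi\,\Omega\d a.
\]
The functions $s_i$ do not depend on $\psi$, which is an arbitrary bounded Lipschitz function with positive infimum. Therefore $\sum_is_i^2a_i\leq\Omega a$ as measures. Since $\Omega=1$ on the diagonal,
\[
\sum_i\int_{\rm diag}|\eta_i|\d w_i=\sum_i\int_{\rm diag}s_i\,\bar\rho^2\d a_i\leq\sum_i\int_{\rm diag}\frac{1+s_i^2}2\,\bar\rho^2\d a_i\leq\int_{\rm diag}\bar\rho^2\d a=\sum_i\int_{\rm diag}\rho_i\d w_i.
\]
Inserting the two estimates in \eqref{eq:final} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $g(C)$ is compact, we can compose $g$ with a finite rank contraction and assume that $Y$ is finite dimensional. Fix $\delta>0$ and choose functionals $\ell_1,\dots,\ell_k$ of norm one with
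\begin{equation}\label{eq:norming}
\|y\|\leq(1+\delta)\max_i|\ell_i(y)|\qquad\text{for all }y\in Y.
\end{equation}
We identify $Y$ with the subspace $F:=\{(\ell_1(y),\dots,\ell_k(y)):y\in Y\}$ of $\R^k$, so that $g_i=\ell_i\circ g$. Define $\tilde\rho:C^2\to[0,L]$ to be $L$ off the diagonal and $\rho(x)\wedge L$ at $(x,x)$. This function is lower semicontinuous. We claim that there is $f\in\Lip_b(\X;F)$ with
\begin{equation}\label{eq:goal}
|f_i-g_i|<\delta\quad\text{on }C,\qquad\Lambda f_i<\tilde\rho+\delta\quad\text{on }C^2,\qquad i=1,\dots,k.
\end{equation}
Since $\Lambda f_i$ is upper semicontinuous on $\X^2$ and $C$ is compact, \eqref{eq:goal} implies that $\Lambda f_i<L+\delta$ on $U^2$ for a neighbourhood $U$ of $C$. By \eqref{eq:norming}, the theorem then follows on taking $\delta$ small.

To prove the claim, consider the Banach space of pairs $(u,s)$ of continuous maps $u:C\to\R^k$ and $s:C^2\to\R^k$, and its subsets
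\begin{align*}
\cK&:=\big\{(f|_C,s)\ :\ f\in\Lip_b(\X;F),\ s_i\geq\Lambda f_i\text{ on $C^2$ for all }i\big\},\\
\mathcal O&:=\big\{(u,s)\ :\ |u_i-g_i|<\delta,\ s_i<\tilde\rho+\delta\text{ for all }i\big\}.
\end{align*}
The first is a convex cone and the second is open and convex. Suppose that they are disjoint. Then there are Radon measures $\mu$ on $C$ and $w_i$ on $C^2$ such that $\int u\cdot\d\mu-\sum_i\int s_i\d w_i$ is nonpositive on $\cK$ and positive on $\mathcal O$. The first condition gives $w_i\geq0$. Approximating $\Lambda f_i$ from above by continuous functions, it also gives \eqref{eq:hyp}. In the second condition we take $u=g$ and approximate $\tilde\rho+\delta/2$ from below. Whether or not all the $w_i$ vanish, we obtain
\[
\int g\cdot\d\mu>\sum_i\int\tilde\rho\d w_i.
\]
On the other hand, by \eqref{eq:DGP} and a truncation, $g_i$ has extensions $\phi_i^j$ to $\X$ with $|\phi_i^j|\leq\max|g_i|$ and $\Lambda\phi_i^j\leq\tilde\rho+1/j$ on $C^2$. So Proposition \ref{prop:key} applies with $\rho_i=\tilde\rho$, where $g$ and $\tilde\rho$ are extended by zero. It gives the opposite inequality, a contradiction.
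\end{proof}

\section{Application to Sobolev spaces}

Throughout this section $\X$ has a curvature bound and $1\leq p<\infty$. We fix a nonzero Borel measure $\mm$ on $\X$ which is finite on bounded sets and concentrated on a separable set, and we denote its support by $S$. We write $\Lip_{bs}$ for the Lipschitz maps with bounded support.

Let $Y$ be a Banach space. A Borel function $\rho\geq0$ is an upper gradient of $u:S\to Y$ if $\|u(\gamma_1)-u(\gamma_0)\|\leq\int_\gamma\rho$ for every nonconstant rectifiable curve $\gamma$ in $S$. The Newtonian space $N^{1,p}(S;Y)$ consists of the elements of $L^p(\mm;Y)$ having a representative with an upper gradient in $L^p(\mm)$. The minimal $p$-weak upper gradient $|Du|$ is the smallest element of the $L^p$-closure of the set of these upper gradients. We refer to \cite{HKST} for this theory, and we shall use the following two facts.
\begin{itemize}
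\item[(D)] Consider any complete separable metric space with a Radon measure which is positive and finite on balls. For every real $u\in N^{1,2}$ there are Lipschitz functions $\phi^j$ with $\phi^j\to u$ and $\lipa(\phi^j,\cdot)\to|Du|$ in $L^2$ (\cite{AGS}, \cite[Theorem 1.1]{EB}).
\item[(W)] If $f_n\in\Lip_{bs}(S;Y)$ converge to $u$ in $L^p$, and $G_n\geq\lipa(f_n,\cdot)$ converge weakly in $L^p$ to $G$, then $u\in N^{1,p}(S;Y)$ and $|Du|\leq G$ (\cite[Section 7.3]{HKST}).
\end{itemize}
From (W) it follows that, for $u\in N^{1,p}(S;Y)$ and $f_n\in\Lip_{bs}(\X;Y)$ converging to $u$ in $L^p$,
\begin{equation}\label{eq:squeeze}
\big(\lipa(f_n,\cdot)-|Du|\big)^+\to0\text{ in }L^p\qquad\Longrightarrow\qquad\lipa(f_n,\cdot)\to|Du|\text{ in }L^p.
\end{equation}
Indeed, the negative parts are dominated by $|Du|$, so they form a relatively weakly compact set. By (W) their only weak limit point is $0$. Being nonnegative, they tend to $0$ in measure on bounded sets, and hence in $L^p$.

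\begin{thm}[Linear mollifiers]\label{thm:linear}
Let $E\subset N^{1,p}(S;\R)$ be a finite dimensional subspace. Then there are linear maps $T_n:E\to\Lip_{bs}(\X;\R)$ such that, for every $u\in E$,
\[
T_nu\to u\qquad\text{and}\qquad\lipa(T_nu,\cdot)\to|Du|\qquad\text{in }L^p(\mm).
\]
\end{thm}

\begin{proof}
Let $u_1,\dots,u_k$ span $E$. Let $F\subset\R^k$ be the space of vectors whose coordinates satisfy every linear relation satisfied by the $u_i$. Then $u:=(u_1,\dots,u_k)$ takes values in $F$ almost everywhere. We claim that for every $\ep>0$ there is $f\in\Lip_{bs}(\X;F)$ with
\begin{equation}\label{eq:claim}
\|f_i-u_i\|_{L^p}+\big\|(\lipa(f_i,\cdot)-|Du_i|)^+\big\|_{L^p}<\ep\qquad\text{for }i=1,\dots,k.
\end{equation}

Fix $o\in S$. For $r>0$ let $\eta(t):=0\vee(2-t/r)\wedge1$ and $g:=\eta(|u|)\,\eta(\sfd_o)\,u$. The map $g$ is bounded, vanishes outside $B_{2r}(o)$ and takes values in $F$ almost everywhere. It converges to $u$ in $L^p$ as $r\to\infty$, and by the chain and Leibniz rules
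\[
|Dg_i|\leq|Du_i|+2\cdot1_{\{|u|\geq r\}}\sum_j|Du_j|+\frac{|u|}r.
\]
We fix $r$ large, and choose upper gradients $\rho_i$ of (representatives of) $g_i$ which are close to $|Dg_i|$ in $L^p$. Let $\mm'$ be the restriction of $\mm$ to $B_{2r+1}(o)$. It is enough to prove that $(g,(\rho_i))$ lies in the closure, in $L^p(\mm';\R^k)^2$, of the convex cone
\[
\cK:=\big\{(f,s)\ :\ f\in\Lip_b(\X;F),\ s\in L^p(\mm';\R^k),\ s_i\geq\lipa(f_i,\cdot)\ \text{$\mm'$-a.e.\ for all }i\big\}.
\]
Indeed, we can then multiply $f$ by a $2$-Lipschitz cutoff which equals $1$ on $B_{2r}(o)$ and vanishes outside $B_{2r+1/2}(o)$. This increases $\lipa(f_i,\cdot)$ by at most $2|f_i-g_i|$ almost everywhere, and \eqref{eq:claim} follows.

Suppose that $(g,(\rho_i))$ is not in the closure of $\cK$. By separation we find measures $\mu$ and $w_i\geq0$, whose densities with respect to $\mm'$ lie in the dual of $L^p(\mm')$, such that \eqref{eq:hyp} holds and
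\begin{equation}\label{eq:contra}
\int g\cdot\d\mu>\sum_i\int\rho_i\d w_i.
\end{equation}
Here we regard $w_i$ and $\rho_i$ as defined on the diagonal of $\X^2$. With the notation of Proposition \ref{prop:key}, H\"older's inequality gives $\bar\rho\in L^1(w)$. The finite measure
\[
\nu':=\bar\rho^{-1}w+\bar\rho^{-2}|\mu|
\]
has the same null sets as $\nu$, its support is contained in $S$, and $\rho_i\in L^2(\nu')$. Thus $g_i$ belongs to the space $N^{1,2}$ of $({\rm supp}\,\nu',\sfd,\nu')$, with upper gradient $\rho_i$. We apply (D) in this space, extend the resulting functions to $\X$ by \eqref{eq:DGP}, and truncate them. We obtain sequences satisfying \eqref{eq:scalar}. After modifying $g$ and $\rho_i$ on an $\mm$-null set, all the assumptions of Proposition \ref{prop:key} hold, and its conclusion contradicts \eqref{eq:contra}. This proves \eqref{eq:claim}.

Now let $(u_i)_{i\geq1}$ be a dense sequence in $E$ which begins with a basis. For $n\geq\dim E$ apply \eqref{eq:claim} with $k=n$ and $\ep=1/n$. By the definition of $F$, the rule $T_nu_i:=f_i$ for $i\leq n$ defines a linear map on $E$. The seminorms $u\mapsto\|T_nu\|_{L^p}+\|\lipa(T_nu,\cdot)\|_{L^p}$ are uniformly bounded on the basis, hence equicontinuous. Therefore $T_nu\to u$ and $(\lipa(T_nu,\cdot)-|Du|)^+\to0$ in $L^p$ for every $u\in E$. We conclude by \eqref{eq:squeeze}.
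\end{proof}

We turn to the relaxed energy of vector valued maps. A priori it depends on the ambient space, because $\lipa$ does.

\begin{defn}[Vector valued Cheeger energy]
For a set $Z$ with $S\subset Z\subset\X$ and for $u\in L^p(\mm;Y)$ we put
\[
\Ch_{p,Z}(u):=\inf\Big\{\varliminf_{n\to\infty}\int\lipa(f_n,\cdot)^p\d\mm\ :\ f_n\in\Lip_{bs}(Z;Y),\ f_n\to u\text{ in }L^p(\mm;Y)\Big\}.
\]
\end{defn}

\begin{thm}\label{thm:vector}
Let $Y$ have the metric approximation property.
\begin{itemize}
\item[(i)] For every $u\in N^{1,p}(S;Y)$ there are $f_n\in\Lip_{bs}(\X;Y)$ with $f_n\to u$ and $\lipa(f_n,\cdot)\to|Du|$ in $L^p(\mm)$.
\item[(ii)] The functional $\Ch_{p,Z}$ is the same for all $Z$ with $S\subset Z\subset\X$. If $p>1$, it equals $\int|Du|^p\d\mm$ on $N^{1,p}(S;Y)$ and $+\infty$ elsewhere.
\end{itemize}
\end{thm}

\begin{proof}
Approximating $u$ by simple maps, we find finite rank contractions $A:Y\to Y$ with $Au$ arbitrarily close to $u$ in $L^p$. We have $|D(Au)|\leq|Du|$, so by \eqref{eq:squeeze} it is enough to prove (i) when $Y$ is finite dimensional. In that case we apply Theorem \ref{thm:linear} to $E:=\{\ell\circ u:\ell\in Y^*\}$. Since $T_n$ is linear, there are maps $f_n\in\Lip_{bs}(\X;Y)$ with $\ell\circ f_n=T_n(\ell\circ u)$ for all $\ell\in Y^*$. They converge to $u$ in $L^p$. If $\ell_1,\dots,\ell_k$ are as in \eqref{eq:norming}, then
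\[
\lipa(f_n,\cdot)\leq(1+\delta)\max_i\lipa(\ell_i\circ f_n,\cdot)\ \longrightarrow\ (1+\delta)\max_i|D(\ell_i\circ u)|\leq(1+\delta)|Du|,
\]
with convergence in $L^p$. As $\delta$ is arbitrary, (i) follows from \eqref{eq:squeeze}.

By restriction, $\Ch_{p,S}\leq\Ch_{p,Z}\leq\Ch_{p,\X}$. Conversely, every $g\in\Lip_{bs}(S;Y)$ belongs to $N^{1,p}(S;Y)$, and by (i)
\[
\Ch_{p,\X}(g)\leq\int|Dg|^p\d\mm\leq\int\lipa(g,\cdot)^p\d\mm.
\]
Since $\Ch_{p,\X}$ is lower semicontinuous in $L^p$, we get $\Ch_{p,\X}\leq\Ch_{p,S}$. Finally let $p>1$. The bound $\Ch_{p,\X}(u)\leq\int|Du|^p\d\mm$ comes from (i). The opposite bound, and the fact that $\Ch_{p,\X}(u)<\infty$ forces $u\in N^{1,p}(S;Y)$, follow from (W) and the reflexivity of $L^p(\mm)$.
\end{proof}

Both theorems need the curvature bound. In the example of remark b), let $\mm$ be the Lebesgue measure of $Y$ restricted to $C$, and let $\lambda$ be the least norm of a projection of $\X$ onto $Y$. Letting $\chi$ approach the uniform density on $C$, the computation made there shows that the identity map $g$ satisfies
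\[
\Ch_{p,C}(g)\leq\mm(C),\qquad\Ch_{p,\X}(g)\geq\lambda^p\,\mm(C).
\]
Every non-Euclidean normed space of finite dimension at least three has a subspace with $\lambda>1$. Thus the invariance proved in \cite{DGP} for real functions on arbitrary spaces fails in general for vector valued maps, and either one-sided curvature bound restores it.

\end{document}
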